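\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{rem}{Remark}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\one}{{\bf 1}}
\newcommand{\TR}{{\rm Tr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\IM}{\Im m\,}
\newcommand{\RE}{\Re e\,}

\title{A short proof of Levinson's theorem for lattice operators in dimension $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bellissard and Schulz-Baldes proved a Levinson theorem for one-band tight-binding Hamiltonians with a finite range impurity, using an explicit formula for the wave operators and an index theorem. This note derives it from the stationary phase formula and linear algebra. One block triangular matrix gives the order of vanishing of the perturbation determinant at every real energy. Isolated, embedded and threshold eigenvalues, as well as threshold resonances, are thus counted by the same argument, and no hypothesis on them is needed.
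\end{abstract}

\section{Introduction}

This note concerns the operator $H=H_0+V$ on $\ell^2(\ZM^d)$, $d\geq 3$. Here $H_0$ is translation invariant, its band function $\Ee$ is a Morse function with a single local minimum and a single local maximum, and $V$ is self-adjoint with finitely many non-zero matrix elements. Levinson's theorem \cite{Lev} states that the number of bound states can be read off the change of the scattering phase across the band $[E_-,E_+]$.

\subsection{Main result}

For this model the theorem is due to Bellissard and Schulz-Baldes \cite[Theorem~5]{BS}. Their proof in the presence of embedded eigenvalues and threshold singularities follows the $K$-theoretic approach of Kellendonk and Richard \cite{KR}. It requires a dilation operator, a formula for the wave operators in terms of that operator, and a detailed study of the inverse matrices entering the formula. They also give a contour integration proof, and Schulz-Baldes \cite[Section~5]{SB} later gave a simpler index argument. Both of these shorter proofs exclude embedded eigenvalues and threshold singularities.

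Let $S_E$ be the scattering matrix, $T_E=\frac1\imath S_E^{-1}\partial_ES_E$ the time delay, $N$ the number of all eigenvalues of $H$ with multiplicity, and $m_\pm$ the multiplicity of the threshold resonance at $E_\pm$. Theorem~\ref{theo-Lev} below states that $m_\pm\in\{0,1\}$, that $m_\pm=0$ for $d\geq5$, and that
\begin{equation}
\label{eq-Lev}
\frac{1}{2\pi}\int_{E_-}^{E_+}dE\;\TR(T_E)\;+\;N\;=\;-\,\kappa\,(m_++m_-)\;,
\qquad
\kappa\;=\;
\begin{cases}
\frac12 & d=3\,,\\
1 & d\geq 4\,.
\end{cases}
\end{equation}
The integral is the total time delay, written $\TR(T)$ in \cite{BS}; compare the corrected statement in \cite{SB}. Formula \eqref{eq-Lev} contains the theorem of \cite{BS} and removes the following restrictions from it:
\begin{itemize}
\item Embedded eigenvalues may lie anywhere, including at critical values of $\Ee$.
\item For $d=3$ and $d=4$, arbitrary threshold singularities are allowed.
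\item The function $\Ee$ need only be smooth, and its extrema need not be isotropic.
\end{itemize}
The dilation operator and the wave operator formula of \cite{BS} are neither used nor reproved here.

Several ingredients have precedents. Counting the zeros of the perturbation determinant is the classical route to Levinson's theorem, and it underlies the contour proof in \cite{BS}. Levinson formulas with embedded eigenvalues go back at least to Buslaev \cite{Bus} and Dreyfus \cite{Dre}. The closest in spirit to the present argument is that of Childs and Gosset \cite{CG}, who compute the orders of the zeros of a polynomial determinant for graphs with finitely many leads. For thresholds of Jacobi matrices see \cite{Yaf2}. Splitting a kernel into bound and resonant parts is standard in threshold theory \cite{JN}. For the discrete Laplacian, the branching of the resolvent at critical values was computed by Ito and Jensen \cite{IJ}, and the absence of resonances at saddle values was proved by Nomura and Taira \cite{NT}. Perturbed resolvent expansions on $\ZM^3$ are given in \cite{CHY}. That a resonance in $d=4$ counts as a full bound state is known in $\RM^4$ (see \cite{Ale}) and for a one-site impurity \cite[Section~3.9]{BS}. No result of these papers is used in the proofs.

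\subsection{Strategy of the proof}

The leading term of the stationary phase formula carries all singularities of the free Green matrix that matter, because the remainder decays like $t^{-5/2}$ and so has a $C^1$ Fourier transform. This gives a first order expansion valid at every real energy (Proposition~\ref{prop-G}). The perturbation determinant is then evaluated without inverting any matrix: each column is divided by the rate at which it vanishes, and the limit is block triangular and invertible (Proposition~\ref{prop-D}). Hence the phase of the determinant drops by $\pi$ at each bound state and by $\kappa\pi$ at each resonance. Its total change along the real line is zero, and this is \eqref{eq-Lev}.

Beyond standard analysis (the Morse lemma, the coarea formula, determinants of finite rank perturbations of $\one$), two results are quoted: the stationary phase formula and the Kato--Rosenblum theorem.

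\vspace{.2cm}

\noindent{\bf Notations:} Scalar products are antilinear on the left. The closed upper half-plane is $\overline{\CM}_+$, and $\arg\zeta\in[0,\pi]$ there. A scalar or matrix function of small $\zeta\in\overline{\CM}_+$ is called {\em tame} if it is continuous and its restriction to the real axis is absolutely continuous. Sums and products of tame functions are tame.

\section{The unperturbed lattice Hamiltonian}

\subsection{Energy band and Fermi surfaces}
\label{sec-band}

The Fourier transform identifies $\ell^2(\ZM^d)$ with $L^2(\TM^d)$, and $H_0$ with multiplication by $\Ee$. Throughout, $d\geq3$ and $\Ee$ is a smooth real function with non-degenerate critical points. Its only local extrema are the minimum $k_-^*$ and the maximum $k_+^*$, with values $E_\pm$. The finitely many other critical points are saddles. Level sets of $\Ee$ have measure zero.

The range $\Kk$ of $V$ is a finite-dimensional space of trigonometric polynomials. Let $\Pi:L^2(\TM^d)\to\Kk$ be the orthogonal projection, so that $\Pi^*$ is the inclusion. Then $V=\Pi^*V^\Pi\Pi$ with $V^\Pi$ self-adjoint and invertible on $\Kk$.

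Let $\Sigma_E$ be the set of non-critical points with $\Ee=E$, and let $\Hh_E$ be the $L^2$-space of its surface measure divided by $|\nabla\Ee|$. By the coarea formula $L^2(\TM^d)=\int^\oplus dE\,\Hh_E$, where the fiber $\psi_E$ of $\psi$ is its restriction to $\Sigma_E$. For non-critical $E$ define $\gamma_E:\Kk\to\Hh_E$ by $\gamma_Ev=v_E$.

Over an interval of non-critical energies, the flow of $\nabla\Ee/|\nabla\Ee|^2$ maps the compact surfaces $\Sigma_E$ onto each other. Pull-back, multiplied by the square root of the Jacobian, identifies the spaces $\Hh_E$ unitarily. Derivatives in $E$ refer to this identification, in which $\gamma_E$ is smooth. On each such interval it agrees with the representation of \cite[Section~2.5]{BS} up to a constant unitary.

If $f$ is smooth and its support contains no critical point of energy $E$, then $e\mapsto\|f_e\|^2$ is integrable and continuous at $E$. Hence
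\begin{equation}
\label{eq-Poisson}
\lim_{\epsilon\downarrow0}\int_{\TM^d}dk\;\frac{\epsilon\,|f(k)|^2}{(E-\Ee(k))^2+\epsilon^2}
\;=\;
\lim_{\epsilon\downarrow0}\int de\;\frac{\epsilon\,\|f_e\|^2}{(E-e)^2+\epsilon^2}
\;=\;\pi\,\|f_E\|^2\;.
\end{equation}

\subsection{The free resolvent near the real axis}

The stationary phase formula \cite[Theorems~7.7.1 and 7.7.5]{Hor} states that for smooth $f$ and $t\geq1$,
\begin{equation}
\label{eq-stat}
\int_{\TM^d}dk\;e^{-\imath t\Ee(k)}f(k)\;=\;t^{-\frac d2}\sum_{k^*}a_{k^*}\,e^{-\imath t\Ee(k^*)}f(k^*)\;+\;\Oo(t^{-\frac d2-1})\;.
\end{equation}
The sum runs over the critical points, and the constants $a_{k^*}\neq0$ do not depend on $f$. In particular $U(t)=\Pi e^{-\imath tH_0}\Pi^*$ is integrable, so the Green matrix
\begin{equation}
\label{eq-G}
G_0(z)\;=\;\Pi(z-H_0)^{-1}\Pi^*\;=\;-\,\imath\int_0^\infty dt\;e^{\imath zt}\,U(t)
\end{equation}
extends continuously to $\overline{\CM}_+$. For real $E$, $G_0(E)$ denotes this boundary value. Set
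$$
\omega(\zeta)\;=\;\zeta^{\frac12}\quad(d=3)\;,\qquad\qquad\omega(\zeta)\;=\;\zeta\ln\zeta\quad(d=4)\;.
$$
Both $\omega(\zeta)$ and $\zeta/\omega(\zeta)$ are tame and tend to $0$ at $\zeta=0$. For $d\geq5$, all terms and factors containing $\omega$ are to be omitted.

\begin{proposi}
\label{prop-G}
On the real axis, $G_0$ is $C^1$ away from the critical values. For every $E\in\RM$ there is a tame matrix function $W_E$ such that
\begin{equation}
\label{eq-exp}
G_0(E+\zeta)\;=\;G_0(E)\,-\,\omega(\zeta)\,Q_E\,-\,\zeta\,W_E(\zeta)\;.
\end{equation}
Here $Q_E=0$ for $d\geq5$. For $d=3,4$, there are constants $c_{k^*}\neq0$ such that
$$
\langle u|Q_Ev\rangle\;=\;\sum_{k^*:\;\Ee(k^*)=E}c_{k^*}\,\overline{u(k^*)}\,v(k^*)\;,\qquad u,v\in\Kk\;.
$$
\end{proposi}

\noindent{\bf Proof:} For $d\geq5$ let $r(t)=U(t)$. For $d=3,4$ let $r(t)$ be $U(t)$ with the leading term of \eqref{eq-stat} subtracted for $t\geq1$. In both cases $r(t)=\Oo((1+t)^{-5/2})$. Its contribution $R(z)$ to \eqref{eq-G} is therefore $C^1$ on $\overline{\CM}_+$, and
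$$
\|R'(z)-R'(z')\|\;\leq\;C\int_0^\infty dt\;\min\{2,t|z-z'|\}\;t^{-\frac32}\;=\;C'\,|z-z'|^{\frac12}\;.
$$
For $d=3,4$, the subtracted term of $k^*$ contributes a multiple of $h\bigl(-\imath(z-\Ee(k^*))\bigr)$, where $h(s)=\int_1^\infty dt\,e^{-st}t^{-d/2}$. For $\RE s>0$,
$$
h'(s)\;=\;-\sqrt{\pi/s}+\int_0^1dt\;e^{-st}\,t^{-\frac12}\quad(d=3)\;,\qquad h''(s)\;=\;\frac{e^{-s}}{s}\quad(d=4)\;.
$$
Thus $h(-\imath\zeta)$ is a non-zero multiple of $\omega(\zeta)$ plus an entire function. This proves the first claim. It also shows that, near $E$, one has $G_0(E+\zeta)=-\omega(\zeta)Q_E-F(\zeta)$, where $F'$ is H\"older continuous with exponent $\frac12$. The function $W_E(\zeta)=\int_0^1ds\,F'(s\zeta)$ is continuous and satisfies \eqref{eq-exp}. It is tame because $W_E'(\zeta)=(F'(\zeta)-W_E(\zeta))/\zeta=\Oo(|\zeta|^{-1/2})$.
\hfill$\Box$

\section{Scattering by the impurity}

\subsection{Bound states and resonances}

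For $z\in\overline{\CM}_+$ let
$$
M(z)\;=\;(V^\Pi)^{-1}-G_0(z)\;,\qquad D(z)\;=\;\det M(z)\;.
$$
Up to a constant factor, $D$ is the perturbation determinant. For $v\in\Kk$ and $\epsilon>0$,
\begin{equation}
\label{eq-Im}
\IM\langle v|M(E+\imath\epsilon)v\rangle\;=\;\int_{\TM^d}dk\;\frac{\epsilon\,|v(k)|^2}{(E-\Ee(k))^2+\epsilon^2}\;.
\end{equation}
Hence $D$ has no zero off the real axis, and $\IM M(E)\geq0$ for real $E$. Define
$$
\Nn_E\;=\;\Ker\,M(E)\;,\qquad
\Bb_E\;=\;\Bigl\{v\in\Nn_E\;\Big|\;\frac{v}{E-\Ee}\in L^2(\TM^d)\Bigr\}\;,
$$
and set $n_E=\dim\Bb_E$ and $m_E=\dim\Nn_E-n_E$. The multiplicity of the threshold resonance is $m_\pm=m_{E_\pm}$. By item (i) below, this is the dimension of the kernel minus the multiplicity of the threshold eigenvalue, as in \cite[Section~3.2]{BS}.

\begin{proposi}
\label{prop-spec}
Let $E\in\RM$.

\noindent{\rm (i)} $n_E=\dim\Ker(H-E)$.

\noindent{\rm (ii)} $m_E=0$ unless $d\leq4$ and $E=E_\pm$. In that case $\Bb_E=\{v\in\Nn_E\,|\,v(k^*_\pm)=0\}$, so $m_\pm\leq1$.

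\noindent{\rm (iii)} Every non-zero $v\in\Bb_E$ satisfies $Q_Ev=Q_E^*v=0$ and $\RE\langle v|W_E(0)v\rangle>0$.
\end{proposi}

\noindent{\bf Proof:} (i) Suppose that $v\in\Kk$ and that $\psi=v/(E-\Ee)$ is square integrable. Dominated convergence gives $G_0(E)v=\Pi\psi$. So $M(E)v=0$ is equivalent to $v=V\psi$, that is, to $H\psi=E\psi$. Every eigenvector has this form, with $v=V\psi$. Thus $v\mapsto\psi$ is a bijection from $\Bb_E$ onto $\Ker(H-E)$.

(ii) and (iii) Let $v\in\Nn_E$. If $Q_Ev=0$, then $M(E+\imath\epsilon)v=\imath\epsilon\,W_E(\imath\epsilon)v$ by \eqref{eq-exp}. Dividing \eqref{eq-Im} by $\epsilon$ and using monotone convergence gives
\begin{equation}
\label{eq-key}
\Bigl\|\frac{v}{E-\Ee}\Bigr\|^2\;=\;\RE\langle v|W_E(0)v\rangle\;.
\end{equation}
So $v\in\Bb_E$, and the r.h.s.\ is positive if $v\neq0$. This settles $d\geq5$ and all non-critical $E$, since then $Q_E=0$.

For $d\leq4$ and critical $E$, note that $Q_Ev=Q_E^*v=0$ whenever $v$ vanishes at all critical points of energy $E$. Since $v\in\Nn_E$, the integral in \eqref{eq-Im} tends to $0$ with $\epsilon$. Apply \eqref{eq-Poisson} to $f=\chi v$, where $0\leq\chi\leq1$ is smooth and supported away from the critical points. It follows that $v=0$ on $\Sigma_E$. By the Morse lemma, every saddle of energy $E$ lies in the closure of $\Sigma_E$, so $v$ vanishes there too. This settles $E\neq E_\pm$.

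Finally let $d\leq 4$ and $E=E_\pm$. If $v(k^*_\pm)=0$, then \eqref{eq-key} applies. Otherwise $|v/(E-\Ee)|\geq c\,|k-k^*_\pm|^{-2}$ near $k^*_\pm$ with $c>0$, so $v\notin\Bb_E$.
\hfill$\Box$

\subsection{Zeros of the perturbation determinant}

\begin{proposi}
\label{prop-D}
For every $E\in\RM$ there is a tame function $g_E$ with $g_E(0)\neq0$ such that
\begin{equation}
\label{eq-D}
D(E+\zeta)\;=\;\zeta^{n_E}\,\omega(\zeta)^{m_E}\,g_E(\zeta)\;.
\end{equation}
\end{proposi}

\noindent{\bf Proof:} Decompose $\Kk=\Bb_E\oplus(\Nn_E\ominus\Bb_E)\oplus\Nn_E^\perp$. Divide the corresponding columns of
$$
M(E+\zeta)\;=\;M(E)+\omega(\zeta)\,Q_E+\zeta\,W_E(\zeta)
$$
by $\zeta$, $\omega(\zeta)$ and $1$ respectively. The resulting matrix $\widetilde M(\zeta)$ acts on the three summands as
$$
W_E(\zeta)\;,\qquad Q_E+\frac{\zeta}{\omega(\zeta)}\,W_E(\zeta)\;,\qquad M(E+\zeta)\;.
$$
It is tame, and \eqref{eq-D} holds with $g_E=\det\widetilde M$. It remains to show that $\widetilde M(0)$ is invertible.

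If $M(E)v=0$, then $\langle v|\IM M(E)v\rangle=0$. As $\IM M(E)\geq0$, this gives $\IM M(E)v=0$ and hence $M(E)^*v=0$. Therefore $M(E)$ maps $\Nn_E^\perp$ bijectively onto itself. Moreover, $\Ran\,Q_E$ is orthogonal to $\Bb_E$ by Proposition~\ref{prop-spec}(iii). Consequently
$$
\widetilde M(0)\;=\;
\begin{pmatrix}
W_{11}&0&0\\
\ast&Q_{22}&0\\
\ast&\ast&M_{33}
\end{pmatrix}\;,
$$
where the diagonal blocks are the compressions of $W_E(0)$, $Q_E$ and $M(E)$. We have just seen that $M_{33}$ is invertible. So is $W_{11}$, whose real part is positive definite by Proposition~\ref{prop-spec}(iii). By Proposition~\ref{prop-spec}(ii), the block $Q_{22}$ is either absent or the non-zero number $c_{k^*_\pm}|v(k^*_\pm)|^2$, where $v$ is a unit vector spanning $\Nn_{E_\pm}\ominus\Bb_{E_\pm}$.
\hfill$\Box$

\vspace{.2cm}

In particular the zeros of $D$ are isolated. Since $D(z)\to\det(V^\Pi)^{-1}\neq0$ as $|z|\to\infty$, they are finite in number, and $N=\sum_En_E<\infty$. Let $Z\subset\RM$ be the finite set consisting of these zeros and the critical values of $\Ee$.

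\subsection{Scattering matrix and time delay}

Since $V$ is trace class, the Kato--Rosenblum theorem \cite[Theorem~XI.8]{RS} applies: the strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{\imath tH}e^{-\imath tH_0}$ exist and have the absolutely continuous subspace of $H$ as their range. Thus $S=\Omega_+^*\Omega_-$ is unitary and commutes with $H_0$, so $S=\int^\oplus dE\,S_E$. The next formulas are classical; they are the stationary representation of $S_E$ and the Birman--Krein formula \cite{Yaf}. A proof is included for completeness.

\begin{proposi}
\label{prop-S}
For $E\in(E_-,E_+)\setminus Z$, the fibers of $S$ can be taken to be
\begin{equation}
\label{eq-S}
S_E\;=\;\one-2\pi\imath\;\gamma_E\,M(E)^{-1}\gamma_E^*\;.
\end{equation}
They are $C^1$ in $E$, and $T_E=\frac1\imath S_E^{-1}\partial_ES_E$ satisfies
\begin{equation}
\label{eq-T}
\det S_E\;=\;\frac{\overline{D(E)}}{D(E)}\;,\qquad\TR(T_E)\;=\;-\,2\;\partial_E\arg D(E)\;.
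\end{equation}
\end{proposi}

\noindent{\bf Proof:} Let $\psi\in L^2(\TM^d)$ and $u(t)=Ve^{-\imath tH}\Omega_-\psi$. As $\Omega_-\psi$ is absolutely continuous for $H$, one has $u(t)=\int dE\,e^{-\imath Et}\mu(E)$ with $\mu\in L^1(\RM,\Kk)$. The vector $e^{\imath sH_0}e^{-\imath sH}\Omega_-\psi$ has derivative $-\imath e^{\imath sH_0}u(s)$. It tends weakly to $\psi$ as $s\to-\infty$ and to $S\psi$ as $s\to+\infty$. Integrating over $(-\infty,t]$ and applying $\Pi e^{-\imath tH_0}$ gives
$$
(V^\Pi)^{-1}u(t)\;=\;\Pi e^{-\imath tH_0}\psi\,-\,\imath\int_0^\infty d\tau\;U(\tau)\,u(t-\tau)
\;=\;\int dE\;e^{-\imath Et}\bigl(\gamma_E^*\psi_E+G_0(E)\mu(E)\bigr)\;.
$$
Hence $M(E)\mu(E)=\gamma_E^*\psi_E$ almost everywhere. Next let $\phi$ be smooth with support disjoint from $\Ee^{-1}(Z)$. By \eqref{eq-stat} and its complex conjugate, $\Pi e^{-\imath sH_0}\phi=\int dE\,e^{-\imath Es}\gamma_E^*\phi_E$ is integrable in $s$. Integrating over all $s$ and using Fubini's theorem and Fourier inversion,
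$$
\langle\phi|(S-\one)\psi\rangle\;=\;-\,\imath\int ds\;\langle\Pi e^{-\imath sH_0}\phi|u(s)\rangle\;=\;-\,2\pi\imath\int dE\;\langle\phi_E|\gamma_E\,\mu(E)\rangle\;.
$$
Such $\phi$ are dense, so \eqref{eq-S} follows. By Proposition~\ref{prop-G}, it is $C^1$ in trace norm.

By \eqref{eq-Poisson} and \eqref{eq-Im}, $\pi\gamma_E^*\gamma_E=\IM M(E)$. The identity $\det(\one-AB)=\det(\one-BA)$ now gives
$$
\det S_E\;=\;\det\bigl(\one-2\imath\,M(E)^{-1}\,\IM M(E)\bigr)\;=\;\det\bigl(M(E)^{-1}M(E)^*\bigr)\;.
$$
Together with $\TR(S_E^{-1}\partial_ES_E)=\partial_E\ln\det S_E$, this proves \eqref{eq-T}.
\hfill$\Box$

\subsection{Levinson's theorem}

\begin{theo}
\label{theo-Lev}
Let $d\geq3$, let $\Ee$ be as in Section~{\rm\ref{sec-band}}, and let $V$ be any self-adjoint operator with finitely many non-zero matrix elements. Then the number $N$ of eigenvalues of $H$, counted with multiplicity and including embedded and threshold eigenvalues, is finite. The function $E\mapsto\TR(T_E)$ is integrable, and
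$$
\frac1{2\pi}\int_{E_-}^{E_+}dE\;\TR(T_E)\;+\;N\;=\;
\begin{cases}
-\frac12\,(m_++m_-)&d=3\,,\\
-\,(m_++m_-)&d=4\,,\\
\;0&d\geq5\,.
\end{cases}
$$
\end{theo}

\noindent{\bf Proof:} The set $\overline{\CM}_+\setminus Z$ is star-shaped with respect to $\imath$, and $D$ does not vanish on it. So there is a continuous branch $\delta=\arg D$ on this set. Since $D$ has a non-zero limit at infinity, $\delta(+\infty)=\delta(-\infty)$. On $\RM\setminus[E_-,E_+]$ the function $D$ is real, so $\delta$ is locally constant there, away from $Z$.

Let $E\in Z$. The function $\arg g_E$ is tame because $g_E(0)\neq0$. So is
$$
\arg\ln\zeta\;=\;\pi-\arctan\Bigl(\frac{\arg\zeta}{\ln(1/|\zeta|)}\Bigr)\;,
$$
which is continuous at $0$ and monotone on each side of $0$ along the real axis. With $\kappa$ as in \eqref{eq-Lev}, Proposition~\ref{prop-D} therefore gives
$$
\delta(E+\zeta)\;=\;(n_E+\kappa\,m_E)\,\arg\zeta\;+\;\mbox{a tame function of }\zeta\;.
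$$
Thus, along the real axis, $\delta'$ is integrable near $E$ and $\delta$ jumps by $-\pi(n_E+\kappa\,m_E)$ at $E$. Adding up the changes of $\delta$ and using Proposition~\ref{prop-spec},
$$
0\;=\;\delta(+\infty)-\delta(-\infty)\;=\;\int_{E_-}^{E_+}dE\;\delta'(E)\;-\;\pi\bigl(N+\kappa\,(m_++m_-)\bigr)\;.
$$
By \eqref{eq-T}, $\delta'(E)=-\frac12\TR(T_E)$, and the theorem follows.
\hfill$\Box$

\begin{rem}
{\em Inside the band the jumps of $\delta$ are multiples of $\pi$. Hence $\det S_E=e^{-2\imath\delta(E)}$ extends continuously to $[E_-,E_+]$, and the integral in Theorem~\ref{theo-Lev} is the total change of its argument. The integral is unchanged if $E$ is replaced by the rescaled energy of \cite{BS}.}
\end{rem}

\begin{rem}
{\em The space $\Nn_{E_\pm}$ is the space ${\mathcal S}_{E_\pm}$ of \cite{BS}. For $d=3$, Theorem~5 of \cite{BS} assumes that no non-zero vector in it vanishes at $k^*_\pm$. Then $m_\pm=\dim{\mathcal S}_{E_\pm}$ by Proposition~\ref{prop-spec}(ii). For $d=4$ it assumes ${\mathcal S}_{E_\pm}=\{0\}$, so $m_\pm=0$. Theorem~\ref{theo-Lev} thus gives the formula of \cite{BS} in all cases treated there. In $d=3$ a simple zero of $v$ at $k_\pm^*$ already produces a threshold eigenvector, whereas \cite[Section~3.2]{BS} asks for a double zero. This case is excluded from their theorem.}
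\end{rem}

\subsection{Example: a one-site impurity}

Let $V=\lambda\,|0\rangle\langle0|$, so that $\Kk$ consists of the constant functions, and choose $\lambda=1/G_0(E_-)$. Then $M(E)=G_0(E_-)-G_0(E)$ is negative for $E<E_-$ and for $E\geq E_+$, and it has positive imaginary part inside the band. Its only zero is $E_-$. A non-zero constant does not vanish at $k_-^*$, so this zero is a resonance for $d=3,4$ and an eigenvalue for $d\geq5$. Theorem~\ref{theo-Lev} gives the total time delay $-\pi$ for $d=3$ and $-2\pi$ for $d\geq4$, in agreement with the direct computation in \cite[Section~3.9]{BS}.

\end{document}
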